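\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Words with finite defect: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, lacuna, palindromic complexity, factor complexity, reflection complexity}
\subjclass[2020]{68R15}

\begin{abstract}
We give a short proof of the theorem of Balkov\'a, Pelantov\'a, and Starosta which recognizes finite defect of a uniformly recurrent word from its factor and palindromic complexity. Each position of the word is assigned a level, and the gap between the two sides of their equality at length $n$ is shown to be twice the number of positions of level $n$ at which no new palindrome appears. The proof uses only the definitions. It also yields the Brlek--Reutenauer identity.
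\end{abstract}

\maketitle

\section{Introduction}

Appending a letter to a word creates at most one new palindrome, as Droubay, Justin, and Pirillo observed in~\cite{DrJuPi}. The defect, introduced by Brlek et al.~\cite{BrHaNiRe}, counts the letters which create none, and words with defect zero are called rich~\cite{GlJuWiZa}. If the language of an infinite word is closed under reversal, its factor complexity $\CC$ and palindromic complexity $\PP$ satisfy
$$T(n):=\CC(n+1)-\CC(n)+2-\PP(n)-\PP(n+1)\geq 0$$
by a result of Bal\'a\v{z}i, Mas\'akov\'a, and Pelantov\'a~\cite{BaMaPe}. Bucci et al.~\cite{BuLuGlZa} showed that such a word is rich exactly when $T$ vanishes identically. The main theorem of Balkov\'a, Pelantov\'a, and Starosta in~\cite{BaPeSt1} says that a uniformly recurrent word has finite defect exactly when $T$ vanishes eventually. Brlek and Reutenauer~\cite{BrRe} conjectured that $\sum_n T(n)$ is twice the defect whenever the language is closed under reversal. This was confirmed for uniformly recurrent words in~\cite{BaPeSt2} and in general in~\cite{BaPeSt3}.

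The proof in~\cite{BaPeSt1} translates the equality $T(n)=0$ into a property of a reduced Rauzy graph, using the analysis in~\cite{BaMaPe}. Two separate arguments connect that property with complete return words and with longest palindromic suffixes, and a result on oddities from~\cite{GlJuWiZa} leads back to the defect. The later proof in~\cite{BaPeSt3} rests on the same graph criterion and treats periodic words apart.

We replace all these steps by one count, which gives both implications at once and relies on no earlier result. It is a count of first occurrences of factors up to reversal. Such occurrences were already used in~\cite{BaPeSt3} and by Gabri\'c~\cite{Ga}, for words assumed to have finite and zero defect, respectively. Our contribution is to sort the positions of an arbitrary word into levels, so that each unit of defect is charged to one definite term $T(n)$. Section~\ref{prelim} fixes the notation. Section~\ref{levels} defines the levels and counts the positions in each of them. The theorem of~\cite{BaPeSt1} is proved in Section~\ref{main} as Theorem~\ref{mainthm}. Section~\ref{comments} records further consequences and compares the argument with earlier ones.

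\section{Preliminaries}\label{prelim}

Throughout, $\uu=u_1u_2u_3\ldots$ is an infinite word over a finite alphabet and $\mathbb{N}=\{0,1,2,\ldots\}$. A \emph{position} is an integer $i\geq 1$. We write $p_i=u_1\ldots u_i$ for the prefix of length $i$, and $p_0$ is the empty word. The \emph{reversal} of a finite word $w$ is denoted by $\overline{w}$, and $w$ is a \emph{palindrome} if $w=\overline{w}$. The empty word is a palindrome.

A \emph{factor} is a finite block of consecutive letters. The language of $\uu$ is \emph{closed under reversal} if the reversal of each factor of $\uu$ is again a factor of $\uu$. The word $\uu$ is \emph{uniformly recurrent} if each of its factors is contained in all of its sufficiently long factors.

Let $\CC(n)$ be the number of distinct factors of $\uu$ of length $n$, and let $\PP(n)$ be the number of palindromes among them. Every factor extends to the right, so $\CC$ is non-decreasing.

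The \emph{defect} of a finite word $w$ and that of $\uu$ are
$$D(w)=|w|+1-\#\{\text{palindromic factors of }w\},\qquad D(\uu)=\sup_{i\in\mathbb{N}} D(p_i).$$

We call the set $\{w,\overline{w}\}$ the \emph{class} of $w$. The number $r(n)$ of classes of factors of $\uu$ of length $n$ is the \emph{reflection complexity} of~\cite{AlCaLiShSt}. Note that $r(0)=1$. The class of a palindrome has one element and any other class has two. Hence, if the language of $\uu$ is closed under reversal, then
\begin{equation}\label{classes}
2r(n)=\CC(n)+\PP(n)\qquad\text{for all } n\in\mathbb{N}.
\end{equation}

\section{Levels and lacunas of an infinite word}\label{levels}

Nothing is assumed about $\uu$ in this section. The term lacuna below is borrowed from~\cite{BlBrLa}.

\begin{de}
Let $i$ be a position. A word $w$ is \emph{new at $i$} if it is a suffix of $p_i$ and neither $w$ nor $\overline{w}$ is a factor of $p_{i-1}$. The \emph{level} $\ell(i)$ is the length of the longest suffix of $p_i$ which is not new at $i$. The position $i$ is a \emph{lacuna} if no palindrome is new at $i$.
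\end{de}

The word $p_i$ is new at $i$ and the empty word is not, so $0\leq \ell(i)<i$. If a word or its reversal occurs in $p_{i-1}$, the same is true of each suffix of that word. Therefore
\begin{equation}\label{threshold}
\text{a suffix $w$ of $p_i$ is new at $i$}\quad\Longleftrightarrow\quad |w|>\ell(i).
\end{equation}

\begin{lem}\label{all}
For every $n\in\mathbb{N}$, exactly $r(n+1)-r(n)+1$ positions have level~$n$.
\end{lem}

\begin{proof}
By taking differences, it is enough to show that for every $n\in\mathbb{N}$
$$\#\{i\geq 1\mid \ell(i)<n\}=(n-1)+r(n).$$
For $n=0$ both sides are zero, so let $n\geq 1$. All $n-1$ positions $i<n$ satisfy $\ell(i)<n$. By~\eqref{threshold}, a position $i\geq n$ satisfies $\ell(i)<n$ if and only if the suffix of $p_i$ of length $n$ is new at $i$. Each of the $r(n)$ classes $\{w,\overline{w}\}$ supplies such a suffix for exactly one position, namely the least $i$ for which $p_i$ contains $w$ or~$\overline{w}$.
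\end{proof}

\begin{lem}\label{pal}
If a palindrome $q$ is new at $i$, then $|q|=\ell(i)+1$.
\end{lem}

\begin{proof}
As $q$ is non-empty, we can write $q=aw$ with a letter $a$. Then also $q=\overline{w}a$, so $\overline{w}$ is a suffix of $p_{i-1}$. Thus $aw$ is new at $i$ and $w$ is not, and~\eqref{threshold} gives $\ell(i)=|w|$.
\end{proof}

The first statement of the next corollary goes back to~\cite{DrJuPi}.

\begin{coro}\label{lacunas}
The defect $D(\uu)$ is the number of lacunas, finite or infinite. For every $n\in\mathbb{N}$, the number of lacunas of level $n$ is
$$r(n+1)-r(n)+1-\PP(n+1).$$
\end{coro}

\begin{proof}
The palindromes contained in $p_i$ but not in $p_{i-1}$ are those new at $i$. There is at most one, since Lemma~\ref{pal} determines its length. So $D(p_i)-D(p_{i-1})$ is $1$ if $i$ is a lacuna and $0$ otherwise. As $D(p_0)=0$, the first statement follows.

By Lemma~\ref{pal}, the positions of level $n$ which are not lacunas are precisely the positions at which a palindrome of length $n+1$ is new. There are $\PP(n+1)$ of these, one for each palindromic factor of that length. The second statement now follows from Lemma~\ref{all}.
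\end{proof}

\section{Complexities and finiteness of the defect}\label{main}

We now prove the characterization found by Balkov\'a, Pelantov\'a, and Starosta.

\begin{thm}[{\cite[Theorem 4.1]{BaPeSt1}}]\label{mainthm}
A uniformly recurrent word $\uu$ has finite defect if and only if, for some integer $N$,
\begin{equation}\label{equality}
\PP(n)+\PP(n+1)=\CC(n+1)-\CC(n)+2\qquad\text{for all } n\geq N.
\end{equation}
\end{thm}

Recall that $T(n)$ is the right side of this equality minus the left side. We first determine what it counts.

\begin{prop}\label{termwise}
Let the language of $\uu$ be closed under reversal. Then, for every $n\in\mathbb{N}$, the number of lacunas of level $n$ is $T(n)/2$. In particular, $T(n)\geq 0$ and
\begin{equation}\label{BR}
2D(\uu)=\sum_{n=0}^{\infty}T(n).
\end{equation}
\end{prop}

\begin{proof}
By Corollary~\ref{lacunas} and~\eqref{classes}, twice the number of lacunas of level $n$ is
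$$\bigl(\CC(n+1)+\PP(n+1)\bigr)-\bigl(\CC(n)+\PP(n)\bigr)+2-2\PP(n+1)=T(n).$$
Each of the $D(\uu)$ lacunas has exactly one level, which gives~\eqref{BR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Either condition forces $\uu$ to contain arbitrarily long palindromes. Indeed, if $D(\uu)<\infty$, then $p_i$ contains at least $i+1-D(\uu)$ distinct palindromes for every $i$. If~\eqref{equality} holds, then $\PP(n)+\PP(n+1)\geq 2$ for all $n\geq N$, because $\CC$ is non-decreasing.

By uniform recurrence, every factor $w$ then lies in a palindromic factor, which contains $\overline{w}$ too. So under either condition the language is closed under reversal, and Proposition~\ref{termwise} applies. The terms of the series~\eqref{BR} are non-negative integers. Hence $D(\uu)$ is finite if and only if $T(n)=0$ for all large $n$.
\end{proof}

\begin{ex}
The periodic word $(abcabcacbacb)^{\omega}$ has language closed under reversal and defect $4$, see~\cite{GlJuWiZa,BaPeSt1}. Its first ten positions are as follows.
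$$
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&9&10\\ \hline
u_i&a&b&c&a&b&c&a&c&b&a\\
\ell(i)&0&0&0&1&2&3&4&2&4&6\\
\text{new palindrome}&a&b&c&-&-&-&-&cac&bcacb&abcacba
\end{array}
$$
The four lacunas have levels $1,2,3,4$, so $T(n)=2$ for these $n$ and $T(n)=0$ otherwise. This agrees with the values $\CC(n)=1,3,6,8,10,12,12$ and $\PP(n)=1,3,0,2,0,2,0$ for $n=0,\ldots,6$.
\end{ex}

\section{Comments}\label{comments}

Proposition~\ref{termwise} contains the other results on $T$ quoted in the introduction: the inequality of~\cite{BaMaPe}, the characterization of rich words from~\cite{BuLuGlZa}, and the Brlek--Reutenauer identity~\eqref{BR} established in~\cite{BaPeSt3}. Closure under reversal served only to express $r$ through $\CC$ and $\PP$. For every infinite word, recurrent or not, Corollary~\ref{lacunas} gives
$$D(\uu)=\sum_{n=0}^{\infty}\bigl(r(n+1)-r(n)+1-\PP(n+1)\bigr),$$
and all terms are non-negative.

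\medskip

The original proof of Theorem~\ref{mainthm} also provides information on $N$, see \cite[Propositions 4.3 and 4.5]{BaPeSt1}. This information is retained here. Let the language of $\uu$ be closed under reversal and let $N\in\mathbb{N}$. By Proposition~\ref{termwise}, condition~\eqref{equality} holds if and only if every lacuna has level less than $N$. The two propositions follow from this.

\begin{enumerate}
\item Suppose that for each $i\geq H$ the longest palindromic suffix of $p_i$ occurs only once in $p_i$. Then every lacuna $i$ satisfies $\ell(i)<i<H$, so~\eqref{equality} holds with $N=H$.

\item Suppose that~\eqref{equality} holds. Let $q$ be a palindrome with $|q|\geq N$, and let $v$ be a complete return word of $q$, that is, a factor of $\uu$ with exactly two occurrences of $q$, as a prefix and as a suffix. Replacing $v$ by $\overline{v}$ if necessary, we may assume that $v$ is new at some position $i$. Since $q$ is not new at $i$, we have $N\leq|q|\leq\ell(i)<|v|$. So $i$ is not a lacuna, and by Lemma~\ref{pal} the suffix of $v$ of length $\ell(i)+1$ is a palindrome. This suffix is longer than $q$ and ends with $q$, hence it begins with $q$ and is all of $v$. Thus $v$ is a palindrome.
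\end{enumerate}

We close with the earlier arguments nearest to ours. For a word already known to have finite defect, \cite[Section~3]{BaPeSt3} uses first occurrences to match the non-palindromic classes of one large length with certain shorter palindromes. This is a step in evaluating the series~\eqref{BR} when both sides are finite; the equivalence of the two finiteness conditions is proved there separately, by the graph criterion. Gabri\'c \cite[proof of Corollary~10]{Ga} bounds the number of classes in a rich word by sending each class to the palindrome created where the class first appears.

The reflection in Lemma~\ref{pal} is the one used in~\cite{DrJuPi}. It also explains why palindromes are loops in the Rauzy graph taken modulo reversal, see Li and Song \cite[Lemma~4]{LiSo}, and the number in Lemma~\ref{all} is the cyclomatic number of that graph. Finally, $\ell(i)+1$ is the analogue, up to reversal, of the length of the shortest unrepeated suffix studied by de Luca~\cite{Lu}. We are not aware of an earlier statement of the count of lacunas by level in Corollary~\ref{lacunas}, which is what makes graphs and return words unnecessary.

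\end{document}
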